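\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\cx}{{\mathbb C}}
\newcommand{\oR}{{\mathbb R}}
\newcommand{\oP}{{\mathbb P}}
\newcommand{\g}{{\mathfrak g}}
\newcommand{\fl}{{\mathfrak l}}
\newcommand{\fu}{{\mathfrak u}}
\newcommand{\sO}{{\mathcal O}}
\newcommand{\sS}{{\mathcal S}}
\newcommand{\sX}{{\mathcal X}}
\newcommand{\sY}{{\mathcal Y}}
\newcommand{\Orb}{{\mathbf O}}
\newcommand{\hZ}{{\widehat Z}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}
\numberwithin{equation}{section}
\newtheorem{mtheorem}{Theorem}
\renewcommand{\themtheorem}{\Alph{mtheorem}}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{definition}[lemma]{Definition}

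\begin{document}

\title[Hypercomplex structures and nested configurations]{Hypercomplex structures on adjoint orbits\\ and nested configurations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the $U(k)$-invariant hypercomplex structures defined on an entire semisimple adjoint orbit of $GL(k,\cx)$. If the orbit has $r$ distinct eigenvalues, they correspond to the points of the Axelrod--Singer compactification of the space of configurations of $r$ points in $\oR^3$, modulo translations and dilations. Interior points give the hyperk\"ahler manifolds of Kronheimer, Biquard and Kovalev. Boundary points give iterated twisted products of these, which are not hyperk\"ahler.
\end{abstract}

\maketitle

A semisimple adjoint orbit of a complex reductive group carries complete hyperk\"ahler metrics invariant under a maximal compact subgroup. They are due to Kronheimer \cite{Kron} for regular orbits and to Biquard \cite{Biq} and Kovalev \cite{Kov} in general. For $GL(k,\cx)$ and an orbit with $r$ distinct eigenvalues, the parameter is a configuration of $r$ distinct points in $\oR^3$. On open subsets of orbits there is much more freedom. D'Amorim Santa-Cruz \cite{SC} obtained pseudo-hyperk\"ahler metrics from arbitrary real spectral curves (see also \cite{BF}). Bielawski \cite{B2} dropped the metric and described invariant hypercomplex structures on open subsets of regular orbits by real $k$-sheeted covers of $\oP^1$ of genus $(k-1)^2$. For $k\geq3$ most of these admit no moment map.

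This leaves the global question: which invariant hypercomplex structures exist on the \emph{whole} orbit? Its counterpart for complete hyperk\"ahler metrics is studied in \cite{B1}, where a moment map is available from the start. We answer the hypercomplex question for all semisimple orbits of $GL(k,\cx)$, regular or not, with no assumption on metrics, growth or stabilisers.

Fix an orthogonal decomposition $\cx^k=W_1\oplus\dots\oplus W_r$ into nonzero subspaces. Put $G=U(k)$, $L=\prod U(W_i)$ and $\Orb=G^\cx/L^\cx$, with base point $o$. A \emph{global structure} is a hypercomplex manifold $M$ with a triholomorphic $G$-action and a point $o$ such that, for at least one of its complex structures, $(M,o)$ is equivariantly biholomorphic to $(\Orb,o)$. Isomorphisms preserve $o$, the action and each complex structure.

\emph{Nested configurations} of a finite set $K$ are defined recursively. There is exactly one if $|K|=1$. Otherwise a nested configuration is a nonconstant map $\eta:K\to\oR^3$, up to translations and positive dilations, together with a nested configuration of each nonempty fibre, or \emph{cluster}, of $\eta$. The nested configurations of $\{1,\dots,r\}$ are the points of the Axelrod--Singer (real Fulton--MacPherson) compactification $FM_r$ \cite{AS,Sinha}. For $r\geq2$ this is a compact manifold with corners of dimension $3r-4$, whose interior consists of the injective $\eta$.

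\begin{mtheorem}\label{A}
Isomorphism classes of global structures on $\Orb$ are in natural bijection with $FM_r$. Moreover:
\begin{itemize}
\item[(i)] the structure attached to a nested configuration is an associated bundle; its base is the Kronheimer--Biquard--Kovalev manifold of the configuration of clusters, and its fibre is the product of the structures attached to the clusters;
\item[(ii)] it admits a compatible hyperk\"ahler metric if and only if the configuration lies in the interior of $FM_r$, in which case it is the Kronheimer--Biquard--Kovalev structure.
\end{itemize}
\end{mtheorem}

Thus non-hyperk\"ahler global structures exist whenever $r\geq3$, but all of them are assembled from hyperk\"ahler ones. The theorem is not a local statement: near the compact orbit $G/L$ there are invariant structures depending on $r(r-1)$ parameters (Remark \ref{germs}).

The bundles in (i) are instances of twisting by an instanton, an idea of Joyce \cite{Joyce} (see also \cite{Swann}). The substance of the theorem is that there is nothing else, and for this we have to produce a nonzero moment map. When $r=3$ it comes from a parity argument at infinity. For larger $r$ we follow twistor lines to infinity inside the submanifolds with two or three eigenvalues. There they converge to sections of a twistor space twisted by a nontrivial vector bundle; in the language of \cite{B2}, they reach the theta divisor. The deformation theory of these limits gives the remaining constraints. The argument uses matrices throughout, and we do not prove an analogue for other compact groups.

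\section{Background material}

\subsection{Conventions}
Let $M$ be a global structure, with complex structures $I_\zeta$, $\zeta\in\oP^1$. After a rotation we may assume that $(M,I_0)=\Orb$. We view points of $\Orb$ as systems $(P_1,\dots,P_r)$ of complementary idempotents of ranks $\dim W_i$. The Lie algebras of $G^\cx$ and $L^\cx$ are $\g$ and $\fl$.

Let $Z\to\oP^1$ be the twistor space. Its real structure covers $\sigma\zeta=-1/\bar\zeta$. The vertical tangent bundle of a fibration over $\oP^1$ is denoted by $N$, and its pullback by a section $c$ is $N_c$. If $H^1(N_c)=0$, the sections near $c$ form a complex manifold with tangent space $H^0(N_c)$ \cite{Kod}. The points of $M$ are real sections of $Z$ with $N_c\simeq\bigoplus\sO(1)$, the twistor lines. In particular the hypercomplex structure is real-analytic.

For a matrix-valued section $f$ of $\sO(d)$ put $f^\dagger(\zeta)=\zeta^df(\sigma\zeta)^*$. A quadratic is \emph{real} if $f^\dagger=-f$. We identify scalar real quadratics with $\oR^3$. If $\ell$ is a unit linear form vanishing at $n$, put $q_n=\ell\ell^\dagger$. Then $n\mapsto q_n$ identifies $\oP^1$ with a sphere in $\oR^3$, and $q_{\sigma n}=-q_n$.

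\subsection{A model of the twistor space}
Along the twistor line of $o$ we have $N\simeq(\g/\fl)\otimes\sO(1)$. The blocks $\Hom(W_j,W_i)$, $i\neq j$, are inequivalent irreducible $L$-modules. So the infinitesimal action $\g\to N$ multiplies the $(i,j)$ block by a linear form $\ell_{ij}$, with $\ell_{ij}(0)\ne0$. Let $n_{ij}$ be its zero, and put $q_{ij}=q_{n_{ij}}$. We call the points $n_{ij}$ \emph{special}. By reality, $n_{ji}=\sigma n_{ij}$.

Fix a special point $\zeta_0$, an affine coordinate $z$ centred there, and a small disc $\Delta$ around it. Write $i\prec j$ if $n_{ij}=\zeta_0$. This is a partial order, because the stabiliser of $o$ at $\zeta_0$ is a subalgebra. Refine it to a total order $<$, and let $Q=L^\cx U$ be the block upper triangular subgroup, with $\fu=\operatorname{Lie}U$. A \emph{path} is a sequence $\gamma=(i_0<\dots<i_m)$. It is a \emph{chain} if $i_0\prec\dots\prec i_m$. For $x\in\fu$, let $x_\gamma$ be the matrix whose only nonzero block is $x_{i_0i_1}\cdots x_{i_{m-1}i_m}$, in position $(i_0,i_m)$. The weights of the centre of $L$ and Schur's lemma show that every $L$-equivariant polynomial map $\fu\to\g$ is a linear combination of the $x_\gamma$.

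Linearise the action of $L$ near $(o,\zeta_0)\in Z$ by coordinates $(z,x)$, with $x\in\g/\fl$. Again by weights, the vector fields of $\operatorname{Lie}Q$ are tangent to $\{x\in\fu\}$, and they are polynomial and triangular there. They integrate to an action of $Q$ on $\Delta\times\fu$. The point $u\cdot(z,0)$, $u\in U$, has coordinates
\begin{equation}\label{coords}
x_{ij}=\ell_{ij}(z)u_{ij}+(\text{longer paths in }u).
\end{equation}
Hence the \emph{chart} $G^\cx\times_Q(\Delta\times\fu)$ coincides with $\Orb\times(\Delta\setminus0)$ away from $z=0$. The natural map from the chart to $Z$ is defined near $(o,\zeta_0)$. It is a $\g$-equivariant local isomorphism, since $\ell_{ij}(\zeta_0)\ne0$ for $i>j$.

Glue these charts to $\Orb\times(\oP^1\setminus\{n_{ij}\})$, using conjugate charts at antipodal points. The result is a complex $G^\cx$-manifold $\hZ\to\oP^1$ with a real structure. It agrees with $Z$ near the line $o$. The $P_i$ are equivariant meromorphic maps on $\hZ$, with $P_i(\sigma\,\cdot)=P_i^*$.

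Choose subspaces $W_i'\subset W_i$. The component through $o$ of the fixed set of $\prod U(W_i\ominus W_i')$ is a global structure for $U(\bigoplus W_i')$. We call it a \emph{substructure}. Its charts are obtained by restriction. Keeping the blocks indexed by a set $K$ gives $M_K$ and $\hZ_K$. A structure is \emph{regular} if all $W_i$ are lines.

\begin{definition}
A map $\eta:\{1,\dots,r\}\to\oR^3$ is \emph{admissible} if $A_\eta=\sum\eta_iP_i$ is a holomorphic section of $\g\otimes\sO(2)$ on $\hZ$. It is admissible \emph{on $K$} if its restriction is admissible for $M_K$. It is \emph{positive} if $\eta_i-\eta_j\in\oR_{\geq0}\,q_{ij}$ for all $i\neq j$.
\end{definition}

On $\Delta\times\fu$ we have $A_\eta=u\diag(\eta)u^{-1}=\sum_\gamma a_\gamma(z)x_\gamma$, with meromorphic $a_\gamma$. Each $a_\gamma$ can be computed in a regular substructure on the vertices of $\gamma$. In particular admissibility can be tested after replacing each $W_i$ by a line.

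\begin{lemma}\label{poles}
The order of the pole of $A_\eta$ along $\hZ_{\zeta_0}$ is the largest order of a pole of $a_\gamma$ with $\gamma$ a chain. We have $a_{ij}=(\eta_j-\eta_i)/\ell_{ij}$. If $a_{\gamma'}$ is holomorphic for all proper subchains $\gamma'$ of a chain $\gamma$, then $a_\gamma$ has at most a simple pole.
\end{lemma}
\begin{proof}
The leading Laurent coefficient is an equivariant map on $\hZ_{\zeta_0}$. It is determined by its restriction to the slice
\begin{equation}\label{slice}
V=\{x\in\fu;\ x_{ij}=0\text{ unless }i\prec j\},
\end{equation}
because $G^\cx V$ contains a neighbourhood of $o$. Only chains survive on $V$. The formula for $a_{ij}$ follows from \eqref{coords}.

For the last claim, pass to the regular substructure on $\gamma$. Let $X$ be the vector field of the matrix unit $E_{i_0i_1}$. The polar part of $A_\eta$ is that of $a_\gamma x_\gamma$, which commutes with $E_{i_0i_1}$. Since $XA_\eta=[E_{i_0i_1},A_\eta]$, the product $a_\gamma Xx_\gamma=a_\gamma\ell_{i_0i_1}x_\gamma/x_{i_0i_1}$ is holomorphic.
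\end{proof}

\subsection{Real sections}
We now use the hypothesis $(M,I_0)=\Orb$.

\begin{lemma}\label{extend}
Let $f$ be a polynomial such that $fP_i$ is holomorphic on $\hZ$. Then $fP_i$ extends holomorphically from a neighbourhood of the line $o$ to $Z$. Hence each $m\in M$ determines rational functions $P_i(m,\zeta)$, real-analytic in $m$, whose values at $\zeta=0$ are the idempotents of $m\in\Orb$.
\end{lemma}
\begin{proof}
Near $G\cdot o$ write $fP_i=\sum f_a\zeta^a$, with equivariant functions $f_a$. The $(0,1)$-vectors of $I_\zeta$ are $X+\zeta\mathbf JX$, where $X$ is of type $(0,1)$ for $I_0$ and $\mathbf J$ is a fixed endomorphism. So holomorphicity means $Xf_{a}=-(\mathbf JX)f_{a-1}$ for all $a$.

Suppose $f_{a-1}$ has been extended analytically to $M$. The right-hand side is a $\bar\partial$-closed form near $G\cdot o$, hence everywhere. As $\Orb$ is Stein, there is a global solution, which we average over $G$. It differs from $f_a$ by an equivariant holomorphic map defined near $G\cdot o$. Such a map has the form $g\cdot o\mapsto gvg^{-1}$, and so it extends to $\Orb$. The last equation, and all algebraic relations among the $P_i$, persist by analyticity.
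\end{proof}

For every section $c$ of $\hZ$, the bundle $N_c$ is generically generated by $\g$, so $H^1(N_c)=0$. The real sections therefore form a real-analytic manifold. Let $\sX$ be its connected component containing the line $o$.

\begin{proposition}\label{X}
If $c\in\sX$, then $P_i(c(\zeta))=P_i(c(0),\zeta)$ for all $i$, and $H^0(N_c(-2))=0$.
\end{proposition}
\begin{proof}
The identity holds near $o$, where $\sX$ coincides with $M$, and both sides are analytic in $c$. It shows that $c\mapsto c(0)$ is an immersion on $\sX$. So no nonzero real section of $N_c$ vanishes at $0$ and $\infty$, which gives the second claim.
\end{proof}

\section{Three eigenvalues}

Throughout this section the structure is regular. First let $k=3$. In a chart we can normalise \eqref{coords} to
$$x_{12}=\ell_{12}u_{12},\qquad x_{23}=\ell_{23}u_{23},\qquad x_{13}=\ell_{13}u_{13}+\lambda(z)u_{12}u_{23}.$$
The vector fields of $E_{12}$ and $E_{23}$ send $x_{13}$ to $(\ell_{13}+\lambda)u_{23}$ and $\lambda u_{12}$. Hence $(\ell_{13}+\lambda)/\ell_{23}$ and $\lambda/\ell_{12}$ are holomorphic. It follows that both factors in
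\begin{equation}\label{factor}
\Bigl(\prod_{j<i}\ell_{ji}\;ue_i\Bigr)\Bigl(\prod_{j>i}\ell_{ij}\;e_i^*u^{-1}\Bigr)
\end{equation}
are holomorphic. This product is a unit times $B_i=\bigl(\prod_{j\ne i}q_{ji}\bigr)P_i$, so $B_i$ is holomorphic on $\hZ$.

Suppose that $1\prec2\prec3$. Rescale the coordinates so that $\ell_{12}=\ell_{23}=\ell_{13}=z$, and put $s=s_{123}=1+\lambda'(0)$. On the fibre $z=0$, the two vector fields above send $x_{13}$ to $sx_{23}$ and $(s-1)x_{12}$. Direct substitution gives
\begin{equation}\label{ratio}
B_1:B_2:B_3=s:1:(1-s)\quad\text{on }z=0.
\end{equation}
It also shows that $\eta_i=\alpha_iq_{12}$ is admissible if and only if
\begin{equation}\label{collinear}
\alpha_3-\alpha_2=s\,(\alpha_3-\alpha_1).
\end{equation}

\begin{proposition}\label{three}
If $k=3$, there is a nonconstant positive admissible $\eta$. Every admissible map is a real multiple of $\eta$ plus a constant.
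\end{proposition}
\begin{proof}
By Lemma \ref{extend}, each $m\in M$ gives matrix quartics $B_i=B_i^\dagger$ of rank at most one. They satisfy $\tr B_i=\prod_{j\ne i} q_{ji}$ and
\begin{equation}\label{relation}
q_{23}B_1+q_{31}B_2+q_{12}B_3=-q_{12}q_{23}q_{31}.
\end{equation}
The map $m\mapsto B=(B_1,B_2,B_3)$ is proper, since $B(0)$ determines $m\in\Orb$ and $\Orb$ is closed in $\g^3$.

\emph{Step 1: $B_i=vv^\dagger$ for a quadratic vector $v$.} We can write $B_i=\phi\,ww^\dagger$, where $\phi$ is a scalar polynomial and the vector $w$ has no zeros. If $\deg\phi>0$, then $\phi=ff^\dagger$: choose one zero from each antipodal pair, and note that changing one choice changes the sign.

If $\phi$ is constant, we must show that it is positive. The set of $m$ for which $B_i$ has no zero is the complement of finitely many $I_\zeta$-analytic sets, with $\zeta$ special. If nonempty, it is connected and dense, and the sign of $\phi$ is constant on it. For $m$ near $o$, \eqref{factor} shows that the zeros of the $i$-th entry of $w$ lie near the two points $n_{ji}$. The $(i,i)$ entry of $B_i$ is near $\prod_{j\ne i} q_{ji}$, so $\phi>0$.

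\emph{Step 2: limits at infinity.} Let $C$ be a limit of $B/|B|$ along a divergent sequence. The $C_i$ have rank at most one and trace zero, and they satisfy \eqref{relation} with right-hand side $0$. If $w_1,w_2$ are independent, a combination of $w_1w_1^\dagger$ and $w_2w_2^\dagger$ with nonzero coefficients has rank two. Hence $C_i=\phi_iww^\dagger$, with a common $w$ having no zeros and $w^\dagger w=0$. Its degree is $1$ or $2$. We claim that degree $2$ occurs.

Suppose not. For $w=w_0+\zeta w_1$, the condition $w^\dagger w=0$ says that $w_0\perp w_1$ and $|w_0|=|w_1|$. Up to scalars, such $w$ form the $7$-manifold $PU(3)/S$, where $S$ is a circle. The equivariant map $C\mapsto[w]$ is continuous on the compact set of limits, so it extends equivariantly and smoothly, after a small perturbation, to a neighbourhood of that set.

Now $\Orb\simeq PU(3)\times_T\cx^3$, where the maximal torus $T$ acts on $\cx^3$ by three pairwise independent roots. On a large sphere bundle we obtain a smooth equivariant map
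$$PU(3)\times_TS^5\longrightarrow PU(3)/S.$$
Its fibre is a closed $4$-manifold with an action of $S$. The group $PU(3)$ acts freely on the source, except on the three orbits of the coordinate axes, whose stabilisers are circles. Each of these orbits meets the fibre once. So $S$ acts on the fibre with exactly three fixed points, and freely elsewhere. Remove balls around these points and divide by $S$. We get a circle bundle over a compact $3$-manifold which restricts to the Hopf bundle on each of its three boundary spheres. This is impossible, since the three Euler numbers must have even sum.

\emph{Step 3.} Take a limit with $\deg w=2$. The $\phi_i$ are constants, not all zero, and $\phi_i\geq0$ by Step 1. Since $\phi_1q_{23}+\phi_2q_{31}+\phi_3q_{12}=0$, there is a positive $\eta$ with $\eta_j-\eta_l=\phi_iq_{jl}$ for all cyclic permutations $(i,j,l)$.

If the $q_{ij}$ are not all parallel, there is no chain with three vertices. By Lemma \ref{poles}, admissibility then means that $\eta_i-\eta_j\parallel q_{ij}$. This holds for our $\eta$, and it has only one solution up to scale and translation.

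Otherwise we may assume $1\prec2\prec3$ at some $\zeta_0$. By analyticity \eqref{ratio} holds at $\zeta_0$ for all $m$. Since $w$ has no zeros, $\phi_1:\phi_2:\phi_3=s:1:(1-s)$. This is \eqref{collinear}, which also gives uniqueness.
\end{proof}

Now let $k$ be arbitrary, and apply the proposition to each triple of indices. Call a triple \emph{nondegenerate} if its $\eta$ is injective. Say that $l$ is \emph{far from} $\{i,j\}$ if $\eta_i=\eta_j\ne\eta_l$. Equivalently, $q_{il}P_l$ is holomorphic on $\hZ_{\{i,j,l\}}$. We record three consequences of the definition.
\begin{itemize}
\item If $l$ is far from $\{i,j\}$, then $n_{il}=n_{jl}$, and neither $i$ nor $j$ is far from the other two indices.
\item If $i,j\prec l$ and $i,j$ are incomparable, then $l$ is far from $\{i,j\}$.
\item If $i\prec j\prec l$, then $s_{ijl}$ is real, and $l$ is far from $\{i,j\}$ exactly when $s_{ijl}=1$.
\end{itemize}

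\begin{lemma}\label{pentagon}
If $1\prec2\prec3\prec4$, some nonconstant $\eta$ is admissible on all four triples of these indices.
\end{lemma}
\begin{proof}
The group $U$ fixes the origin of $\Delta\times\fu$. On the tangent space there, $E_{ij}$ acts by
$$\partial_z\mapsto\partial_{ij},\qquad\partial_{jl}\mapsto s_{ijl}\partial_{il},\qquad\partial_{hi}\mapsto(s_{hij}-1)\partial_{hj}.$$
Apply $[E_{12},E_{23}]=E_{13}$ to $\partial_{34}$, and $[E_{23},E_{34}]=E_{24}$ to $\partial_{12}$. This gives $s_{124}s_{234}=s_{134}$ and $(1-s_{123})(1-s_{134})=1-s_{124}$. Hence $\alpha=(0,\,1-s_{124},\,1-s_{134},\,1)$ satisfies \eqref{collinear} on each triple.
\end{proof}

For $l\notin K$, let $N^l$ be the weight summand of $N|_{\hZ_K}$ corresponding to the column $\cx^K\otimes e_l^*\subset\g$. The action gives an equivariant map
$$\iota:\sO\otimes\cx^K\longrightarrow N^l.$$
It is triangular in the charts, and $\det\iota$ has divisor $\sum_{i\in K}n_{il}$. Its inverse is the derivative of $P_l$. In particular, if $K$ is a pair and $l$ is far from $K$, then $N^l=\sO(n_{il})\otimes\cx^K$.

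\begin{lemma}\label{corank}
If $l$ is far from no pair in $K$, then $\iota$ has corank at most one at a generic point of each fibre of $\hZ_K$.
\end{lemma}
\begin{proof}
The indices $i\in K$ with $i\prec l$ form a chain. At a point of the substructure on this chain, the corresponding block of $\iota$ is strictly triangular. Its superdiagonal entries are $(s_{ijl}-1)x_{ij}$, which are generically nonzero. The other blocks are invertible. The claim follows by semicontinuity.
\end{proof}

\section{Hypercomplex structures from nested configurations}

\begin{lemma}\label{unique}
Suppose that a nonconstant $\eta$ is positive and admissible for two global structures, both equal to $\Orb$ at $\zeta=0$. If their substructures on each cluster of $\eta$ coincide, then the two structures coincide.
\end{lemma}
\begin{proof}
The points $n_{ij}$ are the same for both structures. For $i,j$ in different clusters, $n_{ij}$ depends only on the clusters. So at a special point we can choose the total order so that the clusters are intervals. Put
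\begin{equation}\label{y}
y_{ij}=(A_\eta)_{ij}\ \text{ if }\eta_i\ne\eta_j,\qquad y_{ij}=x_{ij}\ \text{ if }\eta_i=\eta_j.
\end{equation}
Within a cluster we use the same coordinates $x_{ij}$ for both structures. Then the $y_{ij}$ are the same functions of $(z,u)$ for both.

If $i<j$ and $\eta_i\neq\eta_j$, then $(\eta_j-\eta_i)/\ell_{ij}$ is a nonzero multiple of $\ell_{ji}$, hence a unit. So $(z,y)$ is a global coordinate system on $\Delta\times\fu$ for both structures, and the two charts coincide. Therefore the twistor lines near $o$ coincide, and the lemma follows by analyticity.
\end{proof}

\begin{proposition}\label{models}
Each nested configuration, with top level $\eta$, determines a global structure with the following properties.
\begin{itemize}
\item[(a)] $\eta$ is positive and admissible, and the substructures on the clusters are those determined by their nested configurations.
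\item[(b)] $G^\cx$ acts on $Z$, and every nonspecial fibre of $Z$ is $\Orb$.
\end{itemize}
\end{proposition}
\begin{proof}
First let $\eta$ be injective. Take the hyperk\"ahler quiver variety \cite{Nak} of
$$\cx^{d_1}\rightleftarrows\cx^{d_2}\rightleftarrows\dots\rightleftarrows\cx^{d_r}=\cx^k,\qquad d_i=\dim(W_1\oplus\dots\oplus W_i),$$
with gauge group $\prod_{i<r}U(d_i)$ and levels $\eta_i-\eta_{i+1}$. It is smooth, and $G^\cx$ acts on its twistor space. When the numbers $\eta_i(\zeta)$ are distinct, the complex moment map identifies it with the semisimple orbit having these eigenvalues, and $\cx^{d_1}$ with the first eigenspace (see \cite[\S3]{CB}).

The moment map is $A_\eta$, so $\eta$ is admissible. By Lemma \ref{poles} and Proposition \ref{three}, either $\eta$ or $-\eta$ is positive. The sign is independent of $\eta$ by continuity, and we absorb it into the choice of levels. Call this manifold $M(\eta)$. By Lemma \ref{unique}, it does not depend on the ordering of the blocks, and it coincides with the manifold of \cite{Kron,Biq,Kov}.

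The first tautological bundle of the quiver variety has an invariant unitary connection whose curvature is of type $(1,1)$ for every $I_\zeta$ \cite{GN}. Reordering the blocks, we obtain such a bundle with fibre $W_i$ at $o$ for every $i$. Their unitary frames form an equivariant principal $L$-bundle $\mathcal P\to M(\eta)$ with an instanton connection.

For a general nested configuration, merge the blocks in each cluster. This gives a larger subgroup $\bar L$, an injective configuration $\bar\eta$, and a principal $\bar L$-bundle $\mathcal P\to M(\bar\eta)$. Let $M_1,M_2,\dots$ be the structures attached to the clusters by induction, and put
$$M=\mathcal P\times_{\bar L}(M_1\times M_2\times\cdots).$$
The connection splits $TM$, and we let $I_\zeta$ act on both summands. Each $I_\zeta$ is integrable, since $(M,I_\zeta)$ is associated to the holomorphic bundle $\mathcal P^\cx$. The action of $G^\cx$ lifts to this bundle. For nonspecial $\zeta$ we get $G^\cx\times_{\bar L^\cx}(\bar L^\cx/L^\cx)=\Orb$. Finally, $A_\eta$ is the pullback of the moment map of the base, and the fibre over $o$ is the product of the substructures on the clusters.
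\end{proof}

For these structures, (b) shows that the identification near $o$ extends to an equivariant map $\hZ\to Z$. Every point of a special fibre of $\hZ$ can be moved arbitrarily close to $o$, so this map is a local isomorphism. It is injective on nonspecial fibres, and hence it is an open embedding.

\begin{remark}\label{germs}
Let the $n_{ij}$ be any pairwise distinct points with $n_{ji}=\sigma n_{ij}$. Near $n_{ij}$, replace $\Orb\times\oP^1$ by the fibration induced from the twistor space of the two-block structure on $W_i\oplus W_j$ with this special point. The constant section $o$ then has normal bundle $\bigoplus\sO(1)$. So near the compact orbit the $n_{ij}$ can be prescribed freely.
\end{remark}

\section{Sections at infinity}

In this section the structure is regular. We fix $J=\{1,\dots,d\}$, where either $d=2$, or $d=3$ and $J$ is nondegenerate. \emph{We assume that no index is far from a pair in $J$.}

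Let $\eta^J$ be a nonconstant positive admissible map on $J$ with sum zero, and write $A^J=A_{\eta^J}$. In the coordinates \eqref{y}, the charts of $\hZ_J$ are Grothendieck's simultaneous resolution. So a matrix quadratic with eigenvalues $\eta^J$ which is regular for every $\zeta$ defines a section of $\hZ_J$.

By Lemma \ref{unique}, $M_J$ is Kronheimer's manifold. By \cite{Kron}, its twistor lines $A^J=x+\zeta\mu-\zeta^2x^*$ are initial values of solutions $T$ of Nahm's equations on $[0,\infty)$ which converge to commuting triples. These equations are the gradient flow of a multiple of $\Psi=\tr\mu[x,x^*]$. Hence there is a sign $\epsilon$ such that
\begin{equation}\label{Psi}
\epsilon\Psi=\text{(positive constant)}\cdot\int_0^\infty|\dot T|^2\geq0\quad\text{on }M_J.
\end{equation}

Let $e$ be the nilpotent Jordan block of size $d$, and put $\rho=e+\zeta\mu_0-\zeta^2e^*$. Here $\mu_0=\epsilon\diag(1,-1)$ if $d=2$, and $\mu_0=\epsilon\sqrt2\diag(1,0,-1)$ if $d=3$. This is the quadratic of a principal $\mathfrak{su}(2)$-triple. It is regular nilpotent for all $\zeta$, and $\epsilon\Psi(\rho)>0$.

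\begin{lemma}\label{side}
Let $A_t$, $t>0$, be real quadratics with eigenvalues $\eta^J$ such that $tA_t\to\rho$ as $t\to0$. Then $A_t$ defines an element of $\sX$ for small $t$.
\end{lemma}
\begin{proof}
Let $A^t$ be the twistor line of $M_J$ with $A^t(0)=e/t+\diag\eta^J(0)$. Since $\tr(A^t)^2$ is fixed, $tA^t$ is bounded. Any limit $e+\zeta\mu-\zeta^2e^*$ is nilpotent for all $\zeta$. It is not a commuting triple, so \eqref{Psi}, applied on a short interval to the rescaled solutions, gives $\epsilon\Psi>0$.

We claim that $\mu=\mu_0$. For $d=2$ this is immediate. For $d=3$, nilpotency gives
$$\tr\mu=\tr e\mu=\tr e^2\mu=\tr e\mu^2=0,\qquad\tr\mu^2=4,\qquad\det\mu=\mu_{22}.$$
The first group yields $\mu_{31}=0$, $\mu_{32}=-\mu_{21}$ and $\mu_{21}(\mu_{11}-\mu_{33})=0$. As $\Psi=\mu_{11}-\mu_{33}\ne0$, the matrix $\mu$ is diagonal. The equality $\mu_{11}\mu_{33}=1$ would force $\tr\mu^2\geq6$. So $\mu_{22}=0$, and $\mu=\mu_0$.

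The twistor lines of $M_J$ along which $A^J$ is everywhere regular form the complement of finitely many proper $I_\zeta$-analytic sets. This set is connected and contains points near $o$, so it lies in $\sX$. Thus $A^t\in\sX$ for small $t$.

Finally, the characteristic polynomial is a submersion at $\rho$ on the space of real quadratics. Indeed, the kernel $[\mathfrak{gl}_d,\rho]$ of its differential is a globally generated bundle, so it has no $H^1$. Hence $tA_t$ and $tA^t$ are joined within one fibre, through everywhere regular quadratics.
\end{proof}

\subsection{The limiting section}
Put $\Lambda_a=\ker\rho^a\ominus\ker\rho^{a-1}\simeq\sO(2a-d-1)$. Then $\rho=\sum\rho_a$, with isomorphisms $\rho_a:\Lambda_{a+1}\to\Lambda_a(2)$. By $SU(2)$-homogeneity, the trivial holomorphic structure on $\cx^d=\bigoplus\Lambda_a$ is $\bar\partial_0+\kappa\rho$. Here $\bar\partial_0$ is the direct sum structure, and $\kappa$ represents a nonzero class in $H^1(\sO(-2))$. Define a family of bundles $E'$ by
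$$\bar\partial_0+t\kappa\rho\quad(d=2),\qquad\bar\partial_0+\kappa\bigl((t+ib)\rho_1+(t-ib)\rho_2\bigr)\quad(d=3),$$
with complex parameters $t,b$. Put $E=E'\oplus\sO^{k-d}$. The central members are $E'_0$ and $E_0$. Let $\psi$ generate $H^0(E_0(1-d))$, and let $\varphi$ generate $H^0(E_0^*(1-d))$.

The standard Hermitian form pairs $E_\zeta$ with $E_{\sigma\zeta}$, and it is holomorphic for real $t,b$. For $d=2$ and $t>0$, put $g=\diag(t^{-1/2},t^{1/2})$. For $d=3$ and real $(t,b)\neq0$, put $g=\diag((t+ib)^{-1},1,t-ib)$. Acting on $\bigoplus\Lambda_a$, the map $g$ identifies $E$ with the trivial bundle and preserves the pairing.

Let $\hZ_E$ be the fibration obtained by twisting $\hZ$ with the frame bundle of $E$. The Kostant slice through $\rho$ contains a unique $A_0\in H^0(\End E_0'(2))$ with eigenvalues $\eta^J$. It is everywhere regular, and it is real by uniqueness. So it defines a real section $c_0$ of $\hZ_{E_0}$, lying in the twist of $\hZ_J$. The sections $\psi$ and $\varphi$ are cyclic for $A_0$ and its transpose at every point.

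\begin{lemma}\label{normal}
Write $N_{c_0}=N_J\oplus N^\perp$, where $N_J$ is tangent to $\hZ_J$. The map $H^0(\End E'_0)\to H^0(N_J)$ is onto.
\begin{itemize}
\item[(a)] If $d=2$, then $N_J$ is globally generated and $N^\perp\simeq\bigoplus\sO(1)$.
\item[(b)] If $d=3$, then $H^1(N_{c_0})$ is one-dimensional and dual to $\xi=[A_0,\psi\varphi]$. At every $\zeta$, evaluation of sections of $N_{c_0}$ has corank one. Moreover $H^0(N_{c_0})$ is spanned by the sections vanishing at $\zeta$, those vanishing at $\sigma\zeta$, and the image of $H^0(\End E_0)$.
\end{itemize}
\end{lemma}
\begin{proof}
The bundle $N_J$ is the quotient of $\End E_0'$ by the subbundle $\bigoplus_{a<d}\sO(-2a)$ spanned by the powers of $A_0$. Looking at the leading terms $\rho^a$, we see that $H^1$ of this subbundle injects into $H^1(\End E'_0)$, with cokernel of dimension $d-2$. This gives the surjectivity, and $h^1(N_J)=d-2$. For $d=3$, the section $\xi$ is orthogonal to the powers of $A_0$, so it spans $H^0(N_J^*(-2))$. At each point, $H^0(\End E'_0)$ spans a Borel subalgebra which meets the centraliser of $A_0$ in the scalars. So evaluation on $N_J$ has corank $d-2$.

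The bundle $N^\perp$ is the sum of the $N^l$ for $l\notin J$, their conjugates, and line bundles $\sO(1)$ indexed by pairs outside $J$. The section $c_0$ meets the open orbit of each fibre of $\hZ_J$. By Lemma \ref{corank}, $N^l/E_0'$ is therefore a cyclic $\sO_{\oP^1}$-module of length $d$.

The subsheaf $(N^l)^*\subset E_0'^*$ is preserved by $A_0$, because $A_0(\zeta)$ stabilises $c_0(\zeta)$. If it contains $f\varphi$ for a nonzero polynomial $f$, then it contains $fE_0'^*$, and so $\deg f\geq d$.

For $d=2$ this gives $H^0((N^l)^*)=0$. Since $N^l$ has rank $2$ and degree $2$, it is $\sO(1)^2$. For $d=3$ it gives $H^0((N^l)^*(-1))=0$, so $N^l$ is globally generated. It also shows that no nonzero section of $(N^l)^*$ annihilates $H^0(E_0')$, since such a section would be $f\varphi$ with $\deg f=2$. So $H^0(E_0')$ surjects onto the sections of the trivial quotient of $N^l$. The sections of the positive summands are spanned by those vanishing at $\zeta$ or at $\sigma\zeta$.
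\end{proof}

Let $\sY$ be the germ at $c_0$ of the space of pairs consisting of a parameter value and a section of $\hZ_E$. For $d=3$, the Kodaira--Spencer class of $\partial/\partial t$ pairs to zero with $\xi$, while that of $\partial/\partial b$ does not. Apply Kodaira's theorem to the total space of the family. In both cases we find that $\sY$ is smooth and $dt\neq0$ at $c_0$; for $d=3$ we also have $db=0$ at $c_0$.

Put $\sS=\{t=0\}\subset\sY$. We take the real locus $\sY_\oR$ to be a small coordinate box, with $t$ as one of the coordinates. Through $g$, its points with $t>0$ define real sections of $\hZ$. For $d=3$, so do all its points with $(t,b)\ne0$.

The same statements hold for $\hZ_J$. So there is a real curve $(E'_t,A_t)$ through $(E_0',A_0)$ with $b=O(t^2)$. We claim that
\begin{equation}\label{limit}
t\,gA_tg^{-1}\longrightarrow\rho\qquad(t\to0),
\end{equation}
from both sides if $d=3$. All entries have the required limit, except possibly the entry $\Lambda_3\to\Lambda_1(2)$, which is bounded. Any limit of that entry is a holomorphic section of $\sO(-2)$, hence zero.

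By Lemma \ref{side} and connectedness, we conclude:
\begin{equation}\label{halfspace}
\text{every point of $\sY_\oR$ with $t>0$ defines an element of $\sX$.}
\end{equation}

\subsection{Removing poles}

\begin{proposition}\label{neck}
Let $d=3$, and let $\eta$ be admissible on $J$. Suppose that $A_\eta$ has at most simple poles, only over two antipodal points $\zeta_0,\sigma\zeta_0$, and that its residue $F$ over $\zeta_0$ satisfies $F^2=0$. Then $\eta$ is admissible.
\end{proposition}
\begin{proof}
\emph{Step 1: $b$ vanishes on $\sS$.} Otherwise $b$ is nonzero at a real point of $\sS$. The $t$-coordinate line through this point joins $\{t>0\}$ to $\{t<0\}$ inside $\{(t,b)\ne0\}$. By \eqref{halfspace}, the sections $gA_tg^{-1}$ with $t<0$ then belong to $\sX$. By Proposition \ref{X} they are twistor lines of $M_J$. But \eqref{limit} shows that $\epsilon\Psi<0$ on them for small $t$, contradicting \eqref{Psi}.

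Thus $\sS$ is a smooth family of sections of the fixed fibration $\hZ_{E_0}$, of dimension $h^0(N_{c_0})$. By semicontinuity and Riemann--Roch, $h^1(N_c)=1$ for all $c\in\sS$. Let $\xi_c\in H^0(N_c^*(-2))$ be a generator close to $\xi$. Through the action we also view it as a section of $\End E_0(-2)$. It annihilates $H^0(N_c)$. By Lemma \ref{normal}, evaluation at any $\zeta$ therefore has constant corank one on $\sS$. Its image at $\zeta_0$ is a smooth hypersurface germ $D$, with conormal $\xi_c(\zeta_0)$. We have
$$\xi^2=-(\varphi A_0^2\psi)\,\psi\varphi\neq0$$
at every point. So $\xi_c(\zeta_0)$ has nonzero square, and rank at least two.

\emph{Step 2: $\varphi F\psi=0$ on $D$.} Along $c\in\sS$, the expression $\varphi A_\eta\psi$ is a meromorphic section of $\sO(-2)$ with at most two simple poles. Let $R(c)$ be its residue at $\zeta_0$. This depends only on $c(\zeta_0)$. By the residue theorem, it also depends only on $c(\sigma\zeta_0)$. The local action of $\Aut E_0$ multiplies $R$ by a character. By Lemma \ref{normal}(b), there are vector fields $X$ spanning $T\sS$ such that each $XR$ is a multiple of $R$. Since $\eta$ is admissible on $J$, we have $R(c_0)=0$. Hence $R\equiv0$.

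\emph{Step 3: $F=0$.} On $D$, the differential of $\varphi F\psi$ is proportional to the conormal. In the directions of the group action this says that $[F,\psi\varphi]\in\cx\,\xi_c(\zeta_0)$. But
$$[F,\psi\varphi]^2=-(\varphi F^2\psi)\psi\varphi=0.$$
So $[F,\psi\varphi]=0$, and as $F$ is nilpotent, $F\psi=0$ on $D$.

Now differentiate along any endomorphism $Y$ with $\tr Y\xi_c(\zeta_0)=0$; such a $Y$ is tangent to $D$. We get $FY\psi=0$. Since $\xi_c(\zeta_0)$ has rank at least two, the vectors $Y\psi$ fill the whole fibre of $E_0$. So $F=0$ on $D$. The $G^\cx$-orbits are transverse to $D$, and $F$ is equivariant, so $F\equiv0$. By reality there is no pole over $\sigma\zeta_0$ either.
\end{proof}

In the next statement, the standing assumption of this section is imposed on $M_K$ only.

\begin{proposition}\label{rankone}
Let $J\subset K$ be a pair from which no index of $K$ is far. Let $l\notin K$ be far from $J$, and put $n=n_{1l}$. Regard $\Phi=\iota^{-1}$ as a meromorphic map $N^l\to\sO(n)\otimes\cx^K$ on $\hZ_K$. Then there is no point $p\ne\sigma n$ with both of the following properties:
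\begin{itemize}
\item[(a)] the only pole of $\Phi$ is a simple one over $p$, with residue of generic rank one;
\item[(b)] the divisor of $\det\Phi$ is $n-p$.
\end{itemize}
The case $p=n$ is included.
\end{proposition}
\begin{proof}
Suppose that $p$ exists, and form $\sY$ and $\sS$ for $M_K$. Since $\chi(N^l_c(-2))=0$, there is a holomorphic function $\theta$ on $\sY$ which vanishes exactly where $H^0(N^l_c(-2))\ne0$. Along $c_0$ the bundle $N^l$ has the summand $E'_0(n)=\sO(2)\oplus\sO$, so $\theta(c_0)=0$. By \eqref{halfspace} and Proposition \ref{X}, $\theta$ has no zero on the contractible set $\sY_\oR\cap\{t>0\}$. To get a contradiction, it suffices to find a small loop in $\sS_\oR$ along which $\theta$ is nonzero and has nonzero winding number.

By the Smith normal form, $\Phi^{-1}$ has a simple pole over $n$, with residue of generic rank one. Let $F$ and $F'$ be the residues of $\Phi$ and $\Phi^{-1}$. For $c\in\sS$ we claim that
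\begin{equation}\label{jump}
\theta(c)=0\iff\varphi F(c(p))=0\ \text{ or }\ F'(c(n))\psi=0.
\end{equation}
If $p=n$ and $F(c(n))=0$, then $N^l_c=E_0(n)$ and both sides hold. Otherwise $N_-=N^l_c\cap E_0(n)$ has colength one in both bundles. The space $H^0(E_0(n)(-2))$ is spanned by $\psi$, which lies in $N_-$ exactly when $F'\psi=0$. If it does not, then $H^1(N_-(-2))$ is one-dimensional and dual to $\varphi$. In that case $H^1(N_c^l(-2))\ne0$ exactly when $\varphi$ extends to $N^l_c$, that is, when $\varphi F=0$. This proves \eqref{jump}.

By equivariance, neither condition in \eqref{jump} holds identically on its fibre. The evaluation maps on $\sS$ are submersions, by Lemma \ref{normal}(a). So, up to a unit, $\theta|_\sS=\theta_1(c(p))\theta_2(c(n))$, with nonzero holomorphic functions $\theta_1,\theta_2$.

Let $\theta_*$ be the lowest homogeneous term of $\theta|_{\sS}$ at $c_0$. It has positive degree. The zero set of $\theta|_{\sS}$ is invariant under $\Aut E_0'$, so $\theta_*$ is independent of the component in $H^0(N_J)$. It is therefore a nonzero polynomial on the space of real sections of $N^\perp\simeq\bigoplus\sO(1)$. This is a quaternionic vector space, on which evaluation at $\zeta$ is $I_\zeta$-linear. Thus $\theta_*$ is the product of an $I_p$-holomorphic and an $I_n$-holomorphic polynomial.

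If $p=n$, then $\theta_*$ is holomorphic, and it has nonzero winding number on a circle in a generic complex line. If $p\neq n$, the zero sets of the two factors have no common component. Indeed, a subspace of real codimension two cannot be complex for both $I_p$ and $I_n$, because $p\neq\sigma n$. So a small circle linking one component has nonzero winding number. In either case, shrinking the circle towards the origin gives the required loop in $\sS_\oR$.
\end{proof}

\section{Proof of Theorem A}

\begin{lemma}\label{far}
In a regular structure, suppose that $l$ is far from $\{1,2\}$ and that $3$ is not. Then $l$ is far from $\{1,3\}$ and from $\{2,3\}$.
\end{lemma}
\begin{proof}
Pass to the substructure on these four indices. Put $K=\{1,2,3\}$, $n=n_{1l}=n_{2l}$ and $p=n_{3l}$.

Suppose first that the four indices form a chain at some point, and take $\eta$ from Lemma \ref{pentagon}. Then $\eta_1=\eta_2$, because $l$ is far from $\{1,2\}$. Since $3$ is not, $\eta$ is constant on $K$. So $\eta_l$ is different, and the claim follows.

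This covers the case $p=\sigma n$. Indeed, then $1,2\prec l\prec3$ at $n$, and $1,2$ are comparable because $3$ is not far from them. From now on assume that there is no chain with four vertices.

Suppose that $p\ne n$. The chains at $n$ which contain $l$ lie in $\{1,2,l\}$. So $q_nP_l$, and hence $\Phi$, is holomorphic over $n$, by Lemma \ref{poles}. Over $p$, the determinant of $\iota$ has a simple zero. This contradicts Proposition \ref{rankone}.

So $p=n$. The poles of $q_nP_l$ over $n$ come from chains $i\prec j\prec l$ with $3\in\{i,j\}$, and they are simple. The index $3$ cannot occur in both positions, since $K$ is not a chain. On the slice \eqref{slice}, the residue of $\Phi$ is therefore supported in one row or in one column. By Proposition \ref{rankone} it vanishes. In the chart at $n$, the index $l$ is last, and the off-diagonal part of $P_l$ is linear in the last column of $x$, with coefficient $\iota^{-1}$. Hence $q_nP_l$ is holomorphic, which is the claim.
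\end{proof}

Call a pair a \emph{top pair} if no index is far from it. Top pairs exist in every regular structure. To see this, let $S_{ij}$ be the set of indices not far from $\{i,j\}$, including $i$ and $j$. If $l\notin S_{ij}$, Lemma \ref{far} gives $S_{ij}\cup\{l\}\subset S_{il}$. So a maximal $S_{ij}$ contains all indices.

\begin{proposition}\label{main}
Every global structure with $r\geq2$ has a nonconstant positive admissible $\eta$. Every admissible map is a real multiple of $\eta$ plus a constant.
\end{proposition}

We prove this by induction on $r$, together with the statement that every global structure is one of those in Proposition \ref{models}. For a given $r$, the second statement follows from the first. Indeed, by induction the substructures on the clusters of $\eta$ come from nested configurations, and Lemma \ref{unique} applies.

\begin{proof}
We may assume that the structure is regular. Lemma \ref{poles} and Proposition \ref{three} settle $k\leq3$, so let $k\geq4$. Let $\{1,2\}$ be a top pair. Put $\eta_1=q_{12}$ and $\eta_2=0$. For each other index $m$, there is a unique $\eta_m$ making $\eta$ admissible on $\{1,2,m\}$. This proves the uniqueness statement.

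If $\eta$ is admissible, it is positive. It is positive on the triples $\{1,2,m\}$ by construction. On a triple $\{1,m,m'\}$ it is either constant or has a nonzero difference $\eta_1-\eta_m$ or $\eta_1-\eta_{m'}$ of the correct sign.

It remains to prove admissibility. Note that if $\eta_m\ne\eta_1,\eta_2$, then $\{1,2,m\}$ is nondegenerate. By Lemma \ref{far}, no index is far from a pair in this triple, so Proposition \ref{neck} is available.

\emph{Step 1: reduction to the case where $\eta$ is admissible on all proper subsets.} First let $k=4$. If the four indices form a chain, Lemma \ref{pentagon} and the uniqueness above show that $\eta$ is admissible on all triples.

Suppose that $\eta$ takes only two values. If $\eta_1=\eta_3=\eta_4$, then $2$ is far from $\{1,3\}$ and $\{1,4\}$. Either $4$ is not far from $\{1,3\}$, or $3$ is not far from $\{1,4\}$. So $2$ is far from $\{3,4\}$, by Lemma \ref{far}. If instead $\eta_1=\eta_3$ and $\eta_2=\eta_4$, then $4$ is far from $\{1,3\}$. Otherwise Lemma \ref{far} would make $2$ far from $\{1,4\}$, whereas $1$ is far from $\{2,4\}$. Similarly $3$ is far from $\{2,4\}$. Up to symmetry these are all the possibilities, and in each of them $\eta$ is admissible on all triples.

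In the remaining case there is no chain with four vertices, and we may assume that $\{1,2,3\}$ is nondegenerate. A chain whose coefficient has a pole must contain both $3$ and $4$, so it occurs over $n_{34}$ or $n_{43}$. If such a chain has a third vertex $m$, then $\eta_3-\eta_m$ and $\eta_4-\eta_m$ vanish at that point, and so does $\eta_3-\eta_4$. By Lemma \ref{poles}, all poles are simple. Two chains containing both $3$ and $4$ cannot be concatenated. So the residue has square zero on the slice \eqref{slice}, hence everywhere. Proposition \ref{neck} shows that $\eta$ is admissible, and this case is finished.

Now let $k\geq5$. By induction and uniqueness, $\eta$ is admissible on each set $\{1,2,m,m'\}$. Let $K$ be a proper subset containing $1$, and let $\eta'$ be nonconstant and admissible on $K$. Choose $m$ with $\eta'_m\ne\eta'_1$. Comparing $\eta$ and $\eta'$ on the triples $\{1,m,m'\}$, we see that $\eta|_K$ is a multiple of $\eta'$ plus a constant. The same holds with $2$ in place of $1$. Every proper subset lies in a proper subset containing $1$ or $2$, so the reduction is complete.

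By Lemma \ref{poles}, we may now renumber the indices and assume the following. The indices form a chain $\gamma=(1\prec\dots\prec k)$ at a point $\zeta_0$. The only poles of $A_\eta$ lie over $\zeta_0$ and $\sigma\zeta_0$, and the polar part over $\zeta_0$ is $\beta x_\gamma/z$, with $\beta\in\cx$. We must show that $\beta=0$.

\emph{Step 2: $\eta$ takes at least three values.} Since $x_\gamma^2=0$, Proposition \ref{neck} gives $\beta=0$.

\emph{Step 3: $\eta$ has two clusters, one of which is a single index.} After exchanging $\zeta_0$ and $\sigma\zeta_0$ if necessary, this index is $k$. It is far from a top pair of $K=\{1,\dots,k-1\}$. If $\beta\neq0$, then $\Phi$ has a simple pole over $\zeta_0$ with residue of rank one, and $\det\Phi$ is a unit. This contradicts Proposition \ref{rankone}.

\emph{Step 4: $\eta$ has two clusters $K_1\prec K_2$, each with at least two elements.} By induction, $M_{K_1}$ and $M_{K_2}$ come from nested configurations. Let $M^0$ be the structure of Proposition \ref{models} with top level $\eta$ and these substructures. Let $M^0\to M''$ be the bundle map which collapses the factor $M_{K_1}$ of the fibre.

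The functions \eqref{y} are coordinates on the chart of $M^0$. In these coordinates, the map to $M''$ forgets the $y_{ij}$ with $i,j\in K_1$. Denote the remaining coordinates by $y''$. The same functions are coordinates on the chart of $M$, provided that we replace $y_{1k}$ by
$$y_{1k}-\beta\,\Pi\,y_{k-1,k}/z,\qquad\Pi=x_{12}x_{23}\cdots x_{k-2,k-1}.$$
Each factor $x_{i,i+1}$ is a unit times $y_{i,i+1}$.

In particular, for $K=\{1,\dots,k-1\}$ the space $\hZ_K$ is the same for $M$ and $M^0$. Its bundles $N^k$ for the two structures, which we denote by $N$ and $N^0$, differ only over $\zeta_0$. The bundle $N^0$ is pulled back from the twistor space of $M''$.

Let $c$ be the twistor line of $M^0$ through a point $(0,y)$ of the chart of $\hZ_K$. There are only two special fibres, and they are conjugate. So, by the remark after Proposition \ref{models}, $c$ is a real section of $\hZ_K$. As $y$ varies these sections form a connected family containing $o$, so $c\in\sX$.

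Near $\zeta_0$ write $c(z)=g''(z)g_1(z)\cdot(z,y(z))$. Here $g''(0)=g_1(0)=1$, the factor $g_1$ lies in $GL(\cx^{K_1})$, and $g''$ depends only on the image of $c$ in $M''$. Transport $\partial/\partial y_{1k}$ and $dy_{k-1,k}$ by $g''g_1$ to local sections $a$ of $N^0_c$ and $\phi$ of its dual. Then $\phi(a)=0$. A meromorphic section $v$ of $N^0_c$ belongs to $N_c$ exactly when $v-\beta z^{-1}\Pi\,\phi(v)a$ is holomorphic.

The bundle $N^0_c(-1)$ is trivial. In a global trivialisation, put $h=\phi'(0)(a(0))$. The criterion above shows that $v=a(0)/z$ is a section of $N_c(-2)$ if
\begin{equation}\label{last}
\beta\,\Pi(y)\,h=1.
\end{equation}
The factor $g_1$ does not affect $\phi$ or $a(0)$. So $h$ is a real-analytic function of $y''$ alone.

We check that $h\not\equiv0$. Let $y_{1,k-1}$ be the only nonzero coordinate of $y$. Then $N^0_c$ has a summand $\sO(1)^2$ corresponding to the indices $1$ and $k-1$. In this summand, $a$ spans the line subbundle which is generically the image of $P_1$, and $\phi$ spans its annihilator. Along $c$, the quadratic $q_{\zeta_0}P_1$ has no zeros, so its image in the trivial bundle has degree $-1$. Near $\zeta_0$ the section $a$ is a generator of this image divided by $z$. So our subbundle has degree $0$. After twisting by $\sO(-1)$ it is the tautological subbundle $\sO(-1)\subset\sO^2$, whose second fundamental form vanishes nowhere. Hence $h\ne0$ at this point.

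Choose $y''$ so that $h$ and the factors of $\Pi$ which depend on $y''$ are nonzero. The other factors of $\Pi$ include $y_{12}$, and they are free. If $\beta\neq0$, we can therefore solve \eqref{last}. This contradicts Proposition \ref{X}, and so $\beta=0$.
\end{proof}

We have shown that every global structure comes from a nested configuration, as described in Theorem \ref{A}(i). The structure determines its configuration. The top level is the positive admissible map of Proposition \ref{main}, and the lower levels are determined by the substructures on its clusters. This establishes the bijection with $FM_r$.

If the top level $\eta$ is injective, the structure is the hyperk\"ahler manifold $M(\eta)$. Conversely, suppose that $M$ has a compatible hyperk\"ahler metric. The metric is parallel for the Obata connection, and so is its average over $G$. We may therefore assume that it is invariant. Since $M$ is simply connected, the action of $SU(k)$ has a hyperk\"ahler moment map. This is a real equivariant holomorphic section of $\g\otimes\sO(2)$ on $Z$, so it equals $A_{\eta'}$ for an admissible $\eta'$. The moment map of the homogeneous symplectic manifold $(M,I_0)$ is an immersion, so the $\eta'_i(0)$ are distinct. By Proposition \ref{main}, $\eta$ is injective. This proves (ii) and completes the proof of Theorem \ref{A}.\qed

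\begin{thebibliography}{99}
\bibitem{AS} S. Axelrod and I. M. Singer, \emph{Chern--Simons perturbation theory II}, J. Differential Geom. 39 (1994), 173--213.
\bibitem{B1} R. Bielawski, \emph{Invariant hyperk\"ahler metrics with a homogeneous complex structure}, Math. Proc. Cambridge Philos. Soc. 122 (1997), 473--482.
\bibitem{B2} R. Bielawski, \emph{Invariant hypercomplex structures and algebraic curves}, arXiv preprint, April 2021.
\bibitem{BF} R. Bielawski and L. Foscolo, \emph{Deformations of hyperk\"ahler cones}, arXiv:2012.14895.
\bibitem{Biq} O. Biquard, \emph{Sur les \'equations de Nahm et la structure de Poisson des alg\`ebres de Lie semi-simples complexes}, Math. Ann. 304 (1996), 253--276.
\bibitem{CB} W. Crawley-Boevey, \emph{On matrices in prescribed conjugacy classes with no common invariant subspace and sum zero}, Duke Math. J. 118 (2003), 339--352.
\bibitem{SC} S. D'Amorim Santa-Cruz, \emph{Twistor geometry for hyperk\"ahler metrics on complex adjoint orbits}, Ann. Global Anal. Geom. 15 (1997), 361--377.
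\bibitem{GN} T. Gocho and H. Nakajima, \emph{Einstein--Hermitian connections on hyper-K\"ahler quotients}, J. Math. Soc. Japan 44 (1992), 43--51.
\bibitem{Joyce} D. Joyce, \emph{Compact hypercomplex and quaternionic manifolds}, J. Differential Geom. 35 (1992), 743--761.
\bibitem{Kod} K. Kodaira, \emph{A theorem of completeness of characteristic systems for analytic families of compact submanifolds of complex manifolds}, Ann. of Math. 75 (1962), 146--162.
\bibitem{Kov} A. G. Kovalev, \emph{Nahm's equations and complex adjoint orbits}, Quart. J. Math. Oxford 47 (1996), 41--58.
\bibitem{Kron} P. B. Kronheimer, \emph{A hyper-K\"ahlerian structure on coadjoint orbits of a semisimple complex group}, J. London Math. Soc. 42 (1990), 193--208.
\bibitem{Nak} H. Nakajima, \emph{Instantons on ALE spaces, quiver varieties, and Kac--Moody algebras}, Duke Math. J. 76 (1994), 365--416.
\bibitem{Sinha} D. Sinha, \emph{Manifold-theoretic compactifications of configuration spaces}, Selecta Math. 10 (2004), 391--428.
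\bibitem{Swann} A. Swann, \emph{Twisting Hermitian and hypercomplex geometries}, Duke Math. J. 155 (2010), 403--431.
\end{thebibliography}

\end{document}
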